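\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Nonlinear corners for noncommuting actions of finite fields}
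\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ and $Q$ be rational functions such that $1,P,Q,PQ$ are linearly independent. We count, with a power-saving error term, the configurations $x,T^{P(y)}x,S^{Q(y)}x$ in subsets of $X$, where $T$ and $S$ are arbitrary actions of a finite field $\F_q$ of large characteristic on a set $X$ of size $q^{O(1)}$. No relation between $T$ and $S$ is assumed, and the condition on $P$ and $Q$ is necessary. This gives a nonlinear Roth theorem with polynomial bounds in nilpotent groups of any step and in linear groups of any dimension, in the finite field setting.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The polynomial Szemer\'edi theorem of Bergelson and Leibman~\cite{BL96} is a statement about commuting transformations. Leibman~\cite{Leibman98} showed that commutativity can be relaxed to nilpotence:

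\begin{theorem}\label{leibman}
Let $T_1,\dots,T_k$ be invertible measure-preserving transformations of a probability space $(X,\mu)$ that generate a nilpotent group, and let $P_1,\dots,P_k\in\Z[y]$ vanish at $0$. If $\mu(A)>0$, then
\[
\mu\big(A\cap T_1^{-P_1(y)}A\cap\dots\cap T_k^{-P_k(y)}A\big)>0
\]
for some integer $y\neq0$.
\end{theorem}

Some hypothesis on the transformations is needed. The conclusion can fail for $k=2$ by an example of Furstenberg~\cite{Furstenberg81}, and it can fail even when the group is solvable~\cite{BL04}.

For commuting transformations there is now a well-developed quantitative theory, which is strongest over finite fields. Bourgain and Chang~\cite{BC17} counted the progressions $x,x+y,x+y^2$ in subsets of $\F_p$ with a power-saving error term. Peluse~\cite{Peluse18} and Dong, Li, and Sawin~\cite{DLS20} treated all pairs of linearly independent polynomials, and Hong and Lim~\cite{HL24} treated pairs of rational functions. In two dimensions, power savings for the \textit{nonlinear corners}
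\begin{equation}\label{abelian}
(x_1,x_2),\ (x_1+P(y),x_2),\ (x_1,x_2+Q(y))
\end{equation}
are due to Han, Lacey, and Yang~\cite{HLY21} when $P$ and $Q$ are polynomials of distinct degrees, and to Kuca~\cite{Kuca23} when they are linearly independent. Longer configurations are studied in~\cite{Peluse19,Kuca23,HS26}.

All of these arguments rely on the ambient group being abelian. In a general group, the analogue of~\eqref{abelian} is
\begin{equation}\label{nonabelian}
x,\ xg^{P(y)},\ xh^{Q(y)}
\end{equation}
for two fixed elements $g$ and $h$. Koutsogiannis, Kuca, and Sun~\cite{KKS26} recently studied the corresponding ergodic averages in $2$-step nilpotent groups. They raise the problem of proving finitary results for polynomial configurations generated by $g$ and $h$~\cite[Problem~11]{KKS26}, and remark that they know of no reduction to the abelian case when $g$ and $h$ do not commute.

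In this paper, we solve the counting problem for~\eqref{nonabelian} with independent $P$ and $Q$ in the finite field model setting. It turns out that no algebraic relation between $g$ and $h$ is needed, only a bound on the size of the group they generate.

An \textit{action} $T$ of $\F_q$ on a finite set $X$ is a family of permutations $(T^a)_{a\in\F_q}$ of $X$ with $T^{a+b}=T^aT^b$. For $f:X\to\C$, we set $f^T(x):=\E_{a\in\F_q}f(T^ax)$. When two actions $T$ and $S$ are given, an \textit{orbit} means an orbit of the group generated by all of the $T^a$ and $S^b$.

\begin{theorem}\label{main}
Let $K\in\N$, and let $P,Q\in\QQ(y)$ be such that $1,P,Q,PQ$ are linearly independent over $\QQ$. There exists $C=C(P,Q,K)>0$ such that the following holds. Let $\F_q$ have characteristic at least $C$, and let $T$ and $S$ be actions of $\F_q$ on a finite nonempty set $X$ all of whose orbits have size at most $q^K$. Then
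\begin{equation}\label{count}
\left|\E_{x\in X}\E_{y}f_0(x)f_1(T^{P(y)}x)f_2(S^{Q(y)}x)-\E_{x\in X}f_0(x)f_1^T(x)f_2^S(x)\right|\leq Cq^{-1/(400K^2)}
\end{equation}
for all $f_0,f_1,f_2:X\to\C$ bounded by $1$. Here $y$ ranges over the elements of $\F_q$ that are not poles of $P$ or $Q$.
\end{theorem}

When $P$ and $Q$ are polynomials, the hypothesis just says that $1,P,Q$ are linearly independent. Note that the exponent in~\eqref{count} does not depend on $P$ or $Q$.

\begin{corollary}\label{groups}
Let $P,Q,K$, and $\F_q$ be as in Theorem~\ref{main}. Let $G$ be a finite group, and let $u,v:\F_q\to G$ be homomorphisms whose images generate a subgroup of order at most $q^K$. If $A\subset G$ contains no configuration $x,xu(P(y)),xv(Q(y))$ with $y\neq0$, then
\[
|A|\ll_{P,Q,K}\frac{|G|}{q^{1/(1200K^2)}}.
\]
\end{corollary}

If two elements $g$ and $h$ of prime order $p$ generate an $s$-step nilpotent group, then the $i$-th quotient of its lower central series has order at most $p^{2^i}$. So Corollary~\ref{groups} applies to~\eqref{nonabelian} with $K=2^{s+1}$. It also applies to $\GL_n(\F_q)$, with $K=n^2$. We are not aware of an earlier quantitative result even for $x,xg^y,xh^{y^2}$ in the Heisenberg group.

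The power saving also yields a pointwise ergodic theorem for actions of groups that are far from nilpotent.

\begin{corollary}\label{pointwise}
Let $P$ and $Q$ be as in Theorem~\ref{main}, let $n\in\N$, and let $p\geq C(P,Q,n^2)$ be prime. Let $u,v:\overline{\F}_p\to\GL_n(\overline{\F}_p)$ be homomorphisms whose matrix entries are polynomials over $\F_p$. For any measure-preserving action of $\GL_n(\overline{\F}_p)$ on a probability space and any bounded measurable $f_1$ and $f_2$, we have
\[
\lim_{j\to\infty}\E_{y\in\F_{p^{j!}}}f_1(u(P(y))\omega)f_2(v(Q(y))\omega)=\E(f_1|\mathcal{I}_u)(\omega)\,\E(f_2|\mathcal{I}_v)(\omega)
\]
for almost every $\omega$. Here poles are omitted from the average, and $\mathcal{I}_u$ and $\mathcal{I}_v$ are the $\sigma$-algebras of sets invariant under the images of $u$ and $v$.
\end{corollary}

The condition on $P$ and $Q$ in Theorem~\ref{main} is the best possible. Suppose that $P$ and $Q$ are nonconstant and that $1,P,Q,PQ$ are linearly dependent, so that $Q=\gamma\circ P$ for a M\"obius transformation $\gamma$. Take $X=\PGL_2(\F_q)$, write $\tau_a(z):=z+a$, and set
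\[
T^ax:=x\tau_a\qquad\text{and}\qquad S^bx:=x\gamma^{-1}\tau_b\gamma.
\]
Let $\phi:\mathbb{P}^1(\F_q)\to\{\pm1\}$ have mean zero, and put $f_0:=1$, $f_1(x):=\phi(x(0))$, and $f_2(x):=\phi(x\gamma^{-1}(0))$. Then $f_1(T^{P(y)}x)=f_2(S^{Q(y)}x)$, so the first average in~\eqref{count} equals $1$, while the second is $O(1/q)$.

The hypothesis on the orbits cannot be dropped either, as a finite version of Furstenberg's example shows. Let $q\equiv2\pmod 3$, and let $T$ be the shift on $X=\{0,1\}^{\F_q}$. Define a permutation $\sigma$ of $X$ by $(\sigma x)(0)=x(0)$ and $(\sigma x)(y^3)=1-x(y)$ for $y\neq0$, and set $S^b:=\sigma^{-1}T^b\sigma$. The set $\{x:x(0)=1\}$ has density $1/2$ and contains no configuration $x,T^yx,S^{y^3}x$ with $y\neq0$.

Our method is specific to three-point configurations and to fields. We do not know whether Theorem~\ref{main} extends to three or more actions, and we obtain no bound for~\eqref{nonabelian} in torsion-free nilpotent groups.

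In Section~\ref{outline}, we outline the proof of Theorem~\ref{main} and state its three main components. After collecting some standard facts in Section~\ref{prelims}, we prove these components in Sections~\ref{invariant},~\ref{covers}, and~\ref{moments}. We combine them in Section~\ref{final} to prove Theorem~\ref{main} and its corollaries.

\section{Outline of the proof of Theorem~\ref{main}}\label{outline}

We first fix notation. We write $\E_{x\in X}$ for the average over a finite set $X$, and use it to normalize inner products and $L^2$-norms. The $\ell^1$-norm $\|\nu\|_1:=\sum_z|\nu(z)|$ is not normalized. A function is \textit{$1$-bounded} if its values have modulus at most $1$. The implied constants in $O(\cdot)$ and $\ll$ may depend on $P$, $Q$, $K$, and the rational function $H$ and integer $t$ introduced below. The characteristic of $\F_q$ is always assumed to be large in terms of the same data.

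By L\"uroth's theorem, $\QQ(P,Q)=\QQ(H)$ for some $H\in\QQ(y)$, so that $P=P_0\circ H$ and $Q=Q_0\circ H$ with $\QQ(P_0,Q_0)=\QQ(z)$. If $P_0$ and $Q_0$ both had degree one, then $1,P,Q,PQ$ would be linearly dependent. By symmetry, we may assume that $\deg Q_0\geq2$. We now rename $P_0$ and $Q_0$ as $P$ and $Q$. Thus, until the end of the proof of Theorem~\ref{main}, $P$, $Q$, and $H$ are nonconstant rational functions with
\begin{equation}\label{reduced}
\QQ(P,Q)=\QQ(z)\qquad\text{and}\qquad\deg Q\geq2,
\end{equation}
and our goal is to prove~\eqref{count} for the pair $P\circ H,Q\circ H$.

Let $\Omega\subset\A^1$ be the complement of the poles of $P$ and $Q$, and set $\Omega_q:=\Omega(\F_q)$. For $z\in\Omega_q$, let $m(z)$ be the number of $y\in\F_q$ with $H(y)=z$. Up to an error of $O(1/q)$, the average that we want to estimate is
\[
\Lambda(f_0,f_1,f_2):=\E_{x\in X}\E_{z\in\Omega_q}m(z)f_0(x)f_1(T^{P(z)}x)f_2(S^{Q(z)}x).
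\]

\subsection{An outline of our argument}

Suppose that $f_2^S=0$ but that $\Lambda(f_0,f_1,f_2)$ is large, and ignore the weight $m$. Then, for many $x$, the two sequences
\[
z\mapsto f_1(T^{P(z)}x)\qquad\text{and}\qquad z\mapsto f_2(S^{Q(z)}x)
\]
are correlated. Replacing $x$ by $T^cx$ changes the second sequence in a way that we know nothing about. The first sequence, however, is merely reparametrized by the correspondence $P(z)-P(z')=c$. In the same way, replacing $x$ by $S^cx$ reparametrizes the second sequence by $Q(z)-Q(z')=c$.

We may therefore walk around the orbit of $x$, alternating between $T$ and $S$, and carry a sequence along with us. A positivity argument shows that some correlation survives any bounded number of steps. So the sequence attached to the starting point correlates with a random reparametrization of the sequence attached to the endpoint.

When $T$ and $S$ commute, one knows which walks have the same endpoint, since $T^aS^b=S^bT^a$. We have no such information, but we do know that there are at most $q^K$ possible endpoints. We will show that, for any two \textit{fixed} sequences, a long enough random reparametrization of one correlates with the other with probability much smaller than $q^{-K}$. A union bound over the orbit then finishes the proof.

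To get such a small probability, we estimate a high moment, which amounts to following $t$ points of $\Omega_q$ under the same random correspondences. For compositions of permutations, this type of question is studied in cryptography under the name of $t$-wise independence; see~\cite{LTV21}. Our correspondences are multivalued, so points can also merge and split.

There are two possible obstructions to the equidistribution of the $t$ points. The first is that they could be trapped in a subvariety of $\Omega^t$. This happens in the M\"obius case, where cross-ratios are preserved. We rule it out by taking Lie brackets of the vector fields $d/dP$ and $d/dQ$, as in the Chow--Rashevskii theorem. The second is that they could spread over all of $\Omega^t$ but with a Galois-theoretic bias, such as a preference for some polynomial in their coordinates being a square. We rule this out by studying ramification. The use of the Lang--Weil estimate and \'etale covers to handle biases of this kind follows Tao~\cite{Tao15}, and the Lang--Weil estimate was applied to three-term polynomial progressions in~\cite{Peluse18}.

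\subsection{Key intermediate results}

Let $k$ be an algebraically closed field, of characteristic zero or of large characteristic. For $t\in\N$, define $\pi_P:\Omega^t\to\A^{t-1}$ by
\[
\pi_P(z_1,\dots,z_t):=\big(P(z_2)-P(z_1),\dots,P(z_t)-P(z_1)\big),
\]
and define $\pi_Q$ in the same way. These maps are surjective, and their fibers are curves.

\begin{definition}
An irreducible closed subvariety $Y\subset\Omega^t$ is \textit{$P$-invariant} if $\dim\pi_P(Y)=\dim Y-1$, and \textit{$Q$-invariant} if $\dim\pi_Q(Y)=\dim Y-1$. The \textit{partial diagonal} associated to a partition of $\{1,\dots,t\}$ is the set of $z\in\Omega^t$ such that $z_i=z_j$ whenever $i$ and $j$ lie in the same block.
\end{definition}

\begin{lemma}[Invariant subvarieties]\label{invlemma}
Let $k$ have characteristic zero. If $Y\subset\Omega^t$ is $P$-invariant or $Q$-invariant, then no coordinate is constant on $Y$. If $Y$ is both, then it is a partial diagonal.
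\end{lemma}

For the next lemma, let $\K:=k(z_1,\dots,z_r)$ be a rational function field, and set
\[
\K_P:=k\big(P(z_i)-P(z_1):2\leq i\leq r\big),\qquad\K_Q:=k\big(Q(z_i)-Q(z_1):2\leq i\leq r\big).
\]
Let $\K_H\subset\overline{\K}$ be the field generated over $\K$ by all solutions of the equations $H(y)=z_i$, $1\leq i\leq r$. A bar denotes algebraic closure.

\begin{lemma}[No common covers]\label{coverlemma}
If $k$ has characteristic zero, then $\overline{\K_Q}\cap\big(\overline{\K_P}\,\K_H\big)=\K_Q$.
\end{lemma}

These two lemmas will be used to prove the moment estimate. We define matrices with rows and columns indexed by $\Omega_q$. For $c\in\F_q$, set
\[
U_c(z,z'):=1_{P(z)-P(z')=c}\qquad\text{and}\qquad V_c(z,z'):=1_{Q(z)-Q(z')=c}.
\]
Let $M$ be the diagonal matrix with entries $m(z)$, let $J$ be the matrix with all entries equal to $1/|\Omega_q|$, and let $\Pi:=\mathrm{Id}-J$ be the projection onto functions of mean zero. For $\bc\in\F_q^{3\ell}$, put
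\[
W_{\bc}:=\big(V_{c_1}MU_{c_2}MV_{c_3}\Pi\big)\cdots\big(V_{c_{3\ell-2}}MU_{c_{3\ell-1}}MV_{c_{3\ell}}\Pi\big).
\]

\begin{theorem}[Moments of random reparametrizations]\label{moment}
Let $t\geq2$ be even, and set $\ell:=t(t+1)$. For all $1$-bounded $\phi,\psi:\Omega_q\to\C$, we have
\[
\E_{\bc\in\F_q^{3\ell}}\left|\langle W_{\bc}\phi,\psi\rangle\right|^t\ll q^{-(t-1)/2}.
\]
\end{theorem}

\section{Additional preliminaries}\label{prelims}

We will need the following consequence of Weil's bound.

\begin{lemma}\label{weil}
Let $R\in\QQ(y)$ be nonconstant, let $\F_q$ have characteristic large in terms of $R$, and let $T$ be an action of $\F_q$ on $X$. For any $1$-bounded $f:X\to\C$, we have
\[
\left\|\E_yf(T^{R(y)}\,\cdot\,)-f^T\right\|_{L^2(X)}\ll_Rq^{-1/2},
\]
where $y$ ranges over $\F_q$ with the poles of $R$, and possibly $O(1)$ further points, removed.
\end{lemma}

\begin{proof}
Decompose $L^2(X)$ into the orthogonal eigenspaces of $T$, which are indexed by the additive characters $\chi$ of $\F_q$. The average acts on the $\chi$-eigenspace as multiplication by $\E_y\chi(R(y))$. This equals $1$ when $\chi$ is trivial, and is otherwise $O_R(q^{-1/2})$ by Weil's bound for rational functions~\cite{Bombieri66}.
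\end{proof}

A variety over $k$ has \textit{complexity at most $B$} if it is a subset of $\A^n$, with $n\leq B$, defined by at most $B$ polynomial equations and inequations of degree at most $B$. The complexity of a morphism is that of its graph. We will use the following standard facts about varieties and morphisms of bounded complexity. All implied constants in them depend only on the bound for the complexity.

\begin{enumerate}
\item[(F1)] A variety has $O(1)$ irreducible components. These components, and closures of images of morphisms, have bounded complexity. Dimension and irreducibility are first-order conditions on the coefficients of the defining polynomials, uniformly over all algebraically closed fields~\cite{vdDS84}. In particular, if a dominant morphism $Z\to Y$ of irreducible varieties has geometrically irreducible generic fiber, then its fibers are irreducible of dimension $\dim Z-\dim Y$ outside of a proper closed subset of $Y$ of bounded complexity.
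\item[(F2)] (The Lefschetz principle.) A first-order statement that holds in all algebraically closed fields of characteristic zero holds in all algebraically closed fields of sufficiently large characteristic.
\item[(F3)] (The Lang--Weil estimate~\cite{LW54}.) A variety of dimension $d$ over $\overline{\F}_q$ has $O(q^d)$ points with coordinates in $\F_q$. If it is irreducible and defined over $\F_q$, then it has $q^d+O(q^{d-1/2})$ such points. If it is irreducible and not defined over $\F_q$, then it has $O(q^{d-1})$, since they all lie in its intersection with a Galois conjugate.
\end{enumerate}

We will also use that affine space is simply connected in characteristic zero. Combined with the purity of the branch locus~\cite[Expos\'e~X]{SGA1}, this takes the following form.

\begin{enumerate}
\item[(F4)] If $k$ is algebraically closed of characteristic zero, then every nontrivial finite extension of $k(\A^n)$ is ramified over some irreducible hypersurface in $\A^n$.
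\end{enumerate}

\section{Invariant subvarieties}\label{invariant}

In this section, we prove Lemma~\ref{invlemma}. The last step is a version of the classical argument showing that a general secant of a nonplanar curve is not a trisecant.

\begin{proof}[Proof of Lemma~\ref{invlemma}]
We view $z_1,\dots,z_t$ as elements of the function field $k(Y)$. Suppose that $Y$ is $P$-invariant. Then $k(Y)$ has a nonzero $k$-derivation $\partial$ that kills each $P(z_i)-P(z_1)$, so that $P'(z_i)\partial z_i$ does not depend on $i$. If this common value were zero, then every $\partial z_i$ would vanish, because $P'(z_i)=0$ forces $z_i$ to be constant. So the common value is nonzero, no $z_i$ is constant, and we can rescale $\partial$ so that $\partial z_i=1/P'(z_i)$ for all $i$. The same applies to $Q$, and the first assertion follows.

Now suppose that $Y$ is both $P$- and $Q$-invariant. Let $\g$ be the set of $\xi\in k(z)$ for which some $k$-derivation of $k(Y)$ sends $z_i$ to $\xi(z_i)$ for every $i$. This is a vector space over $k$ containing $1/P'$ and $1/Q'$. By taking commutators of derivations, we see that it is closed under the bracket $[\xi,\eta]:=\xi\eta'-\eta\xi'$. Write $df/dP:=f'/P'$. Since
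\[
\left[\frac{1}{P'},\frac{f}{P'}\right]=\frac{1}{P'}\frac{df}{dP},
\]
the space $P'\g$ is stable under $d/dP$. Likewise, $Q'\g$ is stable under $d/dQ$.

Let $\mathcal{F}\subset k(z)$ be the field generated over $k$ by the ratios of nonzero elements of $\g$. We claim that $\mathcal{F}=k(z)$. The field $\mathcal{F}$ contains $P'/Q'$, which is nonconstant by~\eqref{reduced}, so $n:=[k(z):\mathcal{F}]$ is finite. As $\mathcal{F}$ is generated by $P'\g$, it is stable under $d/dP$, and so $d/dP$ commutes with the trace $\Tr:k(z)\to\mathcal{F}$. Hence $d(\Tr P)/dP=\Tr1=n$. This means that $\Tr P-nP$ is constant, so that $P\in\mathcal{F}$. In the same way $Q\in\mathcal{F}$, and the claim follows from~\eqref{reduced}.

Next, we claim that $\g$ is infinite-dimensional. Suppose not, and let $f\in Q'\g$ be an eigenvector of $d/dQ$ with eigenvalue $\lambda$. Then $f'/f=\lambda Q'$ has no nonzero residues, so $f$ is constant and $\lambda=0$. Thus $d/dQ$ is nilpotent on $Q'\g$, which implies that every element of $Q'\g$ is a polynomial in $Q$. But then $k(z)=\mathcal{F}\subset k(Q)$, contradicting $\deg Q\geq2$.

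To prove that $Y$ is a partial diagonal, we must show that the distinct elements among $z_1,\dots,z_t$ are algebraically independent over $k$. If they are not, relabel so that $z_1,\dots,z_j$ are distinct and form a minimal algebraically dependent set. Then $j\geq2$, the elements $z_1,\dots,z_{j-1}$ are algebraically independent, and $z_j$ is algebraic over them. Extend the partial derivatives $\partial_1,\dots,\partial_{j-1}$ of $k(z_1,\dots,z_{j-1})$ to $k(z_1,\dots,z_j)$, and put $\lambda_i:=\partial_iz_j$. Each $\lambda_i$ is nonzero by minimality. The chain rule gives
\begin{equation}\label{secant}
\xi(z_j)=\sum_{i<j}\lambda_i\xi(z_i)\qquad\text{for all }\xi\in\g.
\end{equation}

If $j=2$, then~\eqref{secant} shows that $f(z_1)=f(z_2)$ for every $f\in\mathcal{F}=k(z)$. So $z_1=z_2$, which is a contradiction.

If $j\geq3$, we apply to~\eqref{secant} the derivation $\lambda_2\partial_1-\lambda_1\partial_2$, which kills $z_j$. This yields
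\begin{equation}\label{tangent}
\lambda_1\lambda_2\big(\xi'(z_1)-\xi'(z_2)\big)+\sum_{i<j}\mu_i\xi(z_i)=0\qquad\text{for all }\xi\in\g,
\end{equation}
where the $\mu_i$ do not depend on $\xi$. Let $\g_0\subset\g$ be a subspace of dimension $2(j-1)$. By~\eqref{tangent}, the determinant of the $2(j-1)$ functionals $\xi\mapsto\xi(z_i)$ and $\xi\mapsto\xi'(z_i)$, $i<j$, on a basis of $\g_0$ vanishes. Since $z_1,\dots,z_{j-1}$ are algebraically independent, it vanishes identically as a rational function.

On the other hand, two linearly independent rational functions have nonzero Wronskian. So there is an $s_1\in k$, not a pole of any element of $\g_0$, such that the conditions $\xi(s_1)=\xi'(s_1)=0$ define a subspace of $\g_0$ of codimension two. Repeating this inside the subspace produces points $s_1,\dots,s_{j-1}$ at which the determinant is nonzero. This contradiction completes the proof.
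\end{proof}

\section{Ruling out common covers}\label{covers}

Throughout this section, $k$ has characteristic zero. We begin by showing that the generic fiber of $\pi_Q$ is geometrically irreducible.

\begin{lemma}\label{regular}
The field $\K_Q$ is algebraically closed in $\K$.
\end{lemma}

\begin{proof}
Set $b_i:=Q(z_i)-Q(z_1)$ and $k':=\overline{\K_Q}$. It suffices to show that the curve
\[
Q(w_i)=b_i+c\qquad(1\leq i\leq r)
\]
in the variables $w_1,\dots,w_r,c$ is irreducible over $k'$. Each of its components dominates the $c$-line, and the $i$-th equation, with its denominator cleared, is irreducible over $k'(c)$. Let $N_i$ be the splitting field of this equation. The finite branch points of $N_i/k'(c)$ have the form $\beta-b_i$, where $\beta\in k$ is a critical value of $Q$. These sets are disjoint for distinct $i$, since $b_i-b_j\notin k$ when $i\neq j$. So the intersection of $N_i$ with the compositum of the other $N_j$ is unramified over $\A^1$, and is trivial by (F4). The Galois extensions $N_1,\dots,N_r$ are therefore linearly disjoint over $k'(c)$, and the curve is irreducible.
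\end{proof}

Now we can prove Lemma~\ref{coverlemma}.

\begin{proof}[Proof of Lemma~\ref{coverlemma}]
If $r=1$, then $\K_Q=k$ and there is nothing to prove, so let $r\geq2$. The field $\overline{\K_P}\,\K_H$ is Galois over $\K$. By Lemma~\ref{regular}, every automorphism of $\overline{\K_Q}$ over $\K_Q$ extends to an automorphism of $\overline{\K}$ over $\K$. Thus, the intersection in the statement is Galois over $\K_Q$. Suppose that it contains a nontrivial finite Galois extension $L$ of $\K_Q$, and choose a finite extension $L'$ of $\K_P$ with $L\subset L'\K_H$.

The map $\pi_Q:\Omega^r\to\A^{r-1}$ identifies $\K_Q$ with $k(\A^{r-1})$. By (F4), $L$ is ramified over some irreducible hypersurface $\Sigma\subset\A^{r-1}$. Let $\Gamma$ be any irreducible component of $\pi_Q^{-1}(\Sigma)$. It is a hypersurface in $\Omega^r$, and it dominates $\Sigma$ because the fibers of $\pi_Q$ are curves. So $\Gamma$ is $Q$-invariant.

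The map $\pi_Q$ is smooth wherever at most one of $Q'(z_1),\dots,Q'(z_r)$ vanishes, and hence outside of a set of codimension two. Thus, the equation of $\Sigma$ pulls back to a function vanishing to order exactly one along $\Gamma$. Since $L/\K_Q$ is Galois, every valuation of $L$ above $\Sigma$ is ramified. It follows that $L\K/\K$ is ramified over $\Gamma$, and hence so is $L'\K_H/\K$.

The extension $\K_H/\K$ ramifies only over hypersurfaces on which some coordinate is constant, and $\Gamma$ is not one of these, by Lemma~\ref{invlemma}. So $L'\K/\K$ is ramified over $\Gamma$. If $\pi_P(\Gamma)$ were dense in $\A^{r-1}$, then every nonzero element of $\K_P$ would be a unit along $\Gamma$. This would apply to the nonzero coefficients and the discriminant of the minimal polynomial of a generator of $L'$, making $L'\K/\K$ unramified over $\Gamma$. We conclude that $\Gamma$ is also $P$-invariant.

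By Lemma~\ref{invlemma}, every component of $\pi_Q^{-1}(\Sigma)$ therefore has the form $\{z_i=z_j\}$ with $i\neq j$. Fix one such component. As it dominates $\Sigma$, we have
\[
\pi_Q^{-1}(\Sigma)=\{z\in\Omega^r:Q(z_i)=Q(z_j)\}.
\]
This set contains no hyperplane $\{z_a=z_b\}$ other than $\{z_i=z_j\}$, and so equals $\{z_i=z_j\}$. Thus $Q$ is injective on $\Omega$, contradicting $\deg Q\geq2$.
\end{proof}

\section{Moments of random reparametrizations}\label{moments}

In this section, we prove Theorem~\ref{moment}. Fix an even $t\geq2$, and define the following matrices indexed by $\Omega_q^t$:
\[
\bU:=\E_cU_c^{\otimes t},\qquad\bV:=\E_cV_c^{\otimes t},\qquad\bM:=M^{\otimes t},\qquad\bPi:=\Pi^{\otimes t}.
\]
Note that
\begin{equation}\label{kernels}
\bU(z,z')=\frac1q1_{\pi_P(z)=\pi_P(z')}\qquad\text{and}\qquad\bV(z,z')=\frac1q1_{\pi_Q(z)=\pi_Q(z')}.
\end{equation}
For $I\subset\{1,\dots,t\}$, let $\bJ_I$ be the matrix that averages over the coordinates in $I$, so that $\bPi=\sum_I(-1)^{|I|}\bJ_I$. Set
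\[
\bR:=\bV\bM\bU\bM\bV\bPi\qquad\text{and}\qquad\bR_+:=\bV\bM\bU\bM\bV\sum_I\bJ_I.
\]
Then $\E_{\bc}W_{\bc}^{\otimes t}=\bR^\ell$. In each of these matrices, the absolute values of the entries in any row or column sum to $O(1)$. We regard signed measures on $\Omega_q^t$ as row vectors, and write $\delta_z$ for the unit mass at $z$.

\subsection{Pieces and their children}

We will describe $\delta_z\bR^j$ using the varieties of paths that start at $z$. A \textit{piece} is an irreducible variety $Z$ over $k$ together with a morphism $e=(e_1,\dots,e_t):Z\to\Omega^t$. Its \textit{support} is the closure of $e(Z)$ in $\Omega^t$, and its \textit{rank} is the dimension of its support. There are four kinds of steps. Each turns a piece $Z$ into a variety $Z^\sharp$ with a morphism to $\Omega^t$, and the irreducible components of $Z^\sharp$ are called the \textit{children} of $Z$.

\begin{itemize}
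\item In a \textit{$P$-step}, $Z^\sharp:=\{(\zeta,z')\in Z\times\Omega^t:\pi_P(z')=\pi_P(e(\zeta))\}$, with the morphism $z'$.
\item A \textit{$Q$-step} is defined in the same way using $\pi_Q$.
\item In an \textit{$H$-step}, $Z^\sharp:=\{(\zeta,y)\in Z\times\A^t:H(y_i)=e_i(\zeta)\text{ for all }i\}$, with the morphism $e(\zeta)$.
\item In an \textit{$I$-step}, $Z^\sharp:=Z\times\Omega^I$, and the morphism is $e(\zeta)$ with its coordinates in $I$ replaced by the new variables.
\end{itemize}
These steps correspond to the matrices $\bU$, $\bV$, $\bM$, and $\bJ_I$, respectively.

\begin{lemma}\label{rank}
Let $Z$ be a piece with support $Y$. Every child of $Z$ dominates $Z$ and has rank at least that of $Z$. Moreover:
\begin{enumerate}
\item A child under a $P$-step has dimension $\dim Z+1$ and $P$-invariant support. Its rank is larger than that of $Z$ unless $Y$ is $P$-invariant. The same holds with $Q$ in place of $P$.
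\item A child under an $H$-step has dimension $\dim Z$ and support $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(P,\dots,P):\Omega^t\to\A^t$ is flat and has finite fibers. In a $P$-step, $Z^\sharp$ is its base change along the map
\[
Z\times\A^1\to\A^t,\qquad(\zeta,c)\mapsto\big(P(e_i(\zeta))+c\big)_{i=1}^t.
\]
So every child has dimension $\dim Z+1$ and dominates $Z\times\A^1$. It follows that the support $Y'$ of a child has dimension $\dim\pi_P(Y)+1$, and that $\pi_P(Y')$ and $\pi_P(Y)$ have the same closure. This gives (1). Similarly, (2) holds because $(H,\dots,H)$ is flat and has finite fibers on its domain. Finally, the support of the child under an $I$-step contains $Y$.
\end{proof}

If $D$ is a partial diagonal with $r$ blocks, then the closure of $\pi_Q(D)$ is a linear subspace $B_D\subset\A^{t-1}$ of dimension $r-1$. We say that a piece is \textit{settled} if its support is a partial diagonal $D$ and the generic fiber of $\pi_Q\circ e:Z\to B_D$ is geometrically irreducible. The next lemma is where we use the results of the previous two sections.

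\begin{lemma}\label{settle}
Let $Z$ be a piece of complexity at most $B$, and assume that the characteristic of $k$ is zero or sufficiently large in terms of $B$. Let $Z'$ be a child of $Z$ under a $P$-step, and let $Z''$ be a child of $Z'$ under an $H$-step. If the support of $Z''$ is $Q$-invariant, then $Z''$ is settled.
\end{lemma}

\begin{proof}
For fixed $B$, this is a first-order statement by (F1). So, by (F2), we may assume that $k$ has characteristic zero.

By Lemma~\ref{rank}, $Z'$ and $Z''$ have the same support $D$, which is $P$-invariant. It is also $Q$-invariant, and so is a partial diagonal by Lemma~\ref{invlemma}. Choosing one coordinate from each block identifies $k(D)$ with $\K=k(z_1,\dots,z_r)$ and $k(B_D)$ with $\K_Q$. We must show that $\K_Q$ is algebraically closed in $k(Z'')$.

We work inside an algebraic closure of $k(Z'')$. By the definitions of the steps,
\[
\K_P\subset k(Z)\cap\K,\qquad k(Z')=k(Z)\K,\qquad\text{and}\qquad k(Z'')\subset k(Z)\K_H.
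\]
Both $k(Z)\K/k(Z)$ and $\K/\K_P$ have transcendence degree one, so $k(Z)$ and $\K$ are algebraically independent over $\K_P$. Extensions that are algebraically independent over an algebraically closed field are linearly disjoint over it~\cite[Chapter~VIII]{Lang02}. Hence $\overline{k(Z)}$ and $\overline{\K}$ are linearly disjoint over $\overline{\K_P}$. It follows that $\overline{k(Z)}\,\K_H$ and $\overline{\K}$ are linearly disjoint over $\overline{\K_P}\,\K_H$, so that
\[
k(Z'')\cap\overline{\K}\subset\overline{\K_P}\,\K_H.
\]
Lemma~\ref{coverlemma} now gives $k(Z'')\cap\overline{\K_Q}=\K_Q$.
\end{proof}

\subsection{Counting points on pieces}

From now on, $k=\overline{\F}_q$. To a piece $Z$ defined over $\F_q$, we attach the measure
\[
\nu_Z(z):=\frac{\#\{\zeta\in Z(\F_q):e(\zeta)=z\}}{q^{\dim Z}}
\]
on $\Omega_q^t$. All of the pieces below are obtained from a point in $O(1)$ steps. By (F1), they have complexity $O(1)$, and each has $O(1)$ children.

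\begin{lemma}\label{children}
Let $Z$ be a piece of complexity $O(1)$ defined over $\F_q$. Fix a step, let $\mathbf{A}$ be the corresponding matrix, and let $\nu$ be the sum of $\nu_{Z'}$ over the children $Z'$ that are defined over $\F_q$. Then $\|\nu_Z\mathbf{A}-\nu\|_1\ll1/q$, and $\nu(z)\ll(\nu_Z\mathbf{A})(z)$ for every $z$.
\end{lemma}

\begin{proof}
All components of $Z^\sharp$ have the same dimension $d$. By~\eqref{kernels} and the definition of $m$, the number of points of $Z^\sharp(\F_q)$ above $z$ is $q^d(\nu_Z\mathbf{A})(z)$, up to a factor of $(|\Omega_q|/q)^{|I|}=1+O(1/q)$ in the case of an $I$-step. Each of these points lies on $O(1)$ components, which gives the pointwise bound. By (F3), all but $O(q^{d-1})$ points of $Z^\sharp(\F_q)$ lie on exactly one component, with that component defined over $\F_q$. This gives the $\ell^1$-bound.
\end{proof}

\begin{lemma}\label{cancel}
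Let $Z$ be a settled piece of complexity $O(1)$ defined over $\F_q$, with support $D$. If the partition associated to $D$ has a block of size one, then $\|\nu_Z\bV\bPi\|_1\ll q^{-1/2}$.
\end{lemma}

\begin{proof}
Let $r$ be the number of blocks. By (F1), the fibers of $\pi_Q\circ e$ are irreducible of dimension $\dim Z-(r-1)$ outside of a proper closed subset of $B_D$ of bounded complexity. The preimage of that subset is a proper closed subset of $Z$. So, by (F3), the pushforward of $\nu_Z$ under $\pi_Q$ is within $O(q^{-1/2})$ in $\ell^1$ of the uniform probability measure on $B_D(\F_q)$.

The fibers of $\pi_Q$ have $O(q)$ points each. It therefore follows from~\eqref{kernels} that $\|\nu_Z\bV-\sigma\|_1\ll q^{-1/2}$, where
\[
\sigma(z):=q^{-r}1_{\pi_Q(z)\in B_D}.
\]
The condition $\pi_Q(z)\in B_D$ says that $Q(z_i)=Q(z_j)$ whenever $i$ and $j$ lie in the same block. If $\{i\}$ is a block, then $\sigma$ does not depend on $z_i$, and so $\sigma\bPi=0$.
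\end{proof}

We can now show that $\bR^{t+1}$ nearly annihilates $\delta_z$ for all $z$ outside of a very small set.

\begin{lemma}\label{mixing}
There is a set $\mathcal{E}\subset\Omega_q^t$ of size $O(q^{(t+1)/2})$ such that $\|\delta_z\bR^{t+1}\|_1\ll q^{-1/2}$ for all $z\in\Omega_q^t\setminus\mathcal{E}$.
\end{lemma}

\begin{proof}
Let $N\subset\Omega_q^t$ be the set of tuples in which every coordinate is equal to some other coordinate. Then $|N|\ll q^{t/2}$. Set
\[
w(z):=\sum_{j=0}^t\big(\delta_z\bR_+^j\bV\bM\bU\bM\big)(N).
\]
Since our matrices have bounded column sums, $\sum_zw(z)\ll q^{t/2}$. So the set $\mathcal{E}:=\{z:w(z)>q^{-1/2}\}$ has size $O(q^{(t+1)/2})$.

Fix $z\notin\mathcal{E}$. We claim that, for each $0\leq j\leq t+1$, there is a list $\mathcal{Z}_j$ of $O(1)$ pieces defined over $\F_q$, each of complexity $O(1)$ and rank at least $j$, and a choice of signs, such that
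\begin{equation}\label{induction}
\Big\|\delta_z\bR^j-\sum_{Z\in\mathcal{Z}_j}\pm\nu_Z\Big\|_1\ll q^{-1/2}\qquad\text{and}\qquad\sum_{Z\in\mathcal{Z}_j}\nu_Z\ll\delta_z\bR_+^j\ \text{ pointwise}.
\end{equation}
No piece has rank larger than $t$, so $\mathcal{Z}_{t+1}$ must be empty, and the lemma will follow.

For $j=0$, we take the single piece $\{z\}$. Suppose that~\eqref{induction} holds for some $j\leq t$. Apply a $Q$-step, an $H$-step, a $P$-step, and an $H$-step, in that order, to the members of $\mathcal{Z}_j$, each time keeping only the children defined over $\F_q$. Call the resulting list $\mathcal{Z}'$. Its members have rank at least $j$ by Lemma~\ref{rank}, and Lemma~\ref{children} gives
\[
\Big\|\delta_z\bR^j\bV\bM\bU\bM-\sum_{Z\in\mathcal{Z}'}\pm\nu_Z\Big\|_1\ll q^{-1/2}\qquad\text{and}\qquad\sum_{Z\in\mathcal{Z}'}\nu_Z\ll\delta_z\bR_+^j\bV\bM\bU\bM.
\]

It remains to apply $\bV\bPi$. First let $Z\in\mathcal{Z}'$ have $Q$-invariant support, so that $Z$ is settled by Lemma~\ref{settle}. If the associated partition has a block of size one, then $\|\nu_Z\bV\bPi\|_1\ll q^{-1/2}$ by Lemma~\ref{cancel}. If it does not, then $\nu_Z$ is supported on $N$, and so
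\[
\|\nu_Z\bV\bPi\|_1\ll\nu_Z(N)\ll w(z)\leq q^{-1/2}.
\]
In either case, $Z$ may be discarded.

To each remaining $Z\in\mathcal{Z}'$ we apply a $Q$-step, which increases the rank by Lemma~\ref{rank}. To each of the children defined over $\F_q$ we then apply an $I$-step for every $I$, multiplying the sign by $(-1)^{|I|}$. By Lemma~\ref{children}, the resulting list $\mathcal{Z}_{j+1}$ satisfies~\eqref{induction}.
\end{proof}

\subsection{Proof of Theorem~\ref{moment}}

It only remains to iterate Lemma~\ref{mixing}.

\begin{proof}[Proof of Theorem~\ref{moment}]
Set $F:=\phi^{\otimes t/2}\otimes\overline{\phi}^{\otimes t/2}$ and $G:=\psi^{\otimes t/2}\otimes\overline{\psi}^{\otimes t/2}$. Since $W_{\bc}$ has real entries and $\ell=t(t+1)$, we have
\[
\E_{\bc}|\langle W_{\bc}\phi,\psi\rangle|^t=\langle\bR^\ell F,G\rangle\leq\frac{1}{|\Omega_q|^t}\sum_{z^{(0)},\dots,z^{(t)}\in\Omega_q^t}\ \prod_{j=0}^{t-1}\left|\bR^{t+1}\big(z^{(j)},z^{(j+1)}\big)\right|.
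\]
First consider the terms in which none of $z^{(0)},\dots,z^{(t-1)}$ lies in $\mathcal{E}$. Summing over $z^{(t)},z^{(t-1)},\dots,z^{(0)}$ in turn and using Lemma~\ref{mixing}, we see that these terms add up to $O(q^t\cdot q^{-t/2})$. Next, for each $j$, the terms with $z^{(j)}\in\mathcal{E}$ add up to $O(|\mathcal{E}|)=O(q^{(t+1)/2})$, because the rows and columns of $\bR^{t+1}$ have bounded $\ell^1$-norm. Dividing by $|\Omega_q|^t\gg q^t$ gives the result.
\end{proof}

\section{The counting argument}\label{final}

Now we can prove Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $f_2=f_2^S+2g$, so that $g$ is $1$-bounded and $g^S=0$. Since $f_2^S$ is $S$-invariant, Lemma~\ref{weil} applied to $P\circ H$ gives
\[
\Lambda(f_0,f_1,f_2^S)=\E_{x\in X}f_0(x)f_1^T(x)f_2^S(x)+O(q^{-1/2}).
\]
So it suffices to bound $\Lambda(f_0,f_1,g)$.

We work in $L^2(X\times\Omega_q)$, and write $F_x:=F(x,\cdot)$ for $F$ in this space. Define
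\begin{align*}
\mathcal{U}F(x,z)&:=\E_{z'\in\Omega_q}F(T^{P(z)-P(z')}x,z'),\\
\mathcal{V}F(x,z)&:=\E_{z'\in\Omega_q}F(S^{Q(z)-Q(z')}x,z').
\end{align*}
The operator $\mathcal{U}$ averages over the fibers of the map $(x,z)\mapsto T^{P(z)}x$, and so is the orthogonal projection onto the functions of $T^{P(z)}x$. Likewise, $\mathcal{V}$ is the orthogonal projection onto the functions of $S^{Q(z)}x$. Let $\mathcal{M}$ be multiplication by $f_0(x)m(z)$, and let $\Pi$ act in the variable $z$. Set
\[
\Phi(x,z):=g(S^{Q(z)}x)\qquad\text{and}\qquad\Psi(x,z):=\overline{f_1(T^{P(z)}x)},
\]
so that $\mathcal{V}\Phi=\Phi$, $\mathcal{U}\Psi=\Psi$, and $\Lambda(f_0,f_1,g)=\langle\mathcal{U}\mathcal{M}\mathcal{V}\Phi,\Psi\rangle$. As $g^S=0$, Lemma~\ref{weil} says that $\|\Phi-\Pi\Phi\|_{L^2}\ll q^{-1/2}$. Thus, with $\mathcal{B}:=\mathcal{U}\mathcal{M}\mathcal{V}\Pi$, we have
\begin{equation}\label{first}
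|\Lambda(f_0,f_1,g)|\leq\|\mathcal{B}\Phi\|_{L^2}+O(q^{-1/2}).
\end{equation}

Take $t:=4K+2$ and $\ell:=t(t+1)$. The operator $\mathcal{B}^*\mathcal{B}$ is positive semidefinite and $\|\Phi\|_{L^2}\leq1$, so the spectral theorem and H\"older's inequality give
\begin{equation}\label{power}
\|\mathcal{B}\Phi\|_{L^2}^{2\ell}\leq\big\langle(\mathcal{B}^*\mathcal{B})^\ell\Phi,\Phi\big\rangle=\big\langle(\mathcal{V}\mathcal{M}^*\mathcal{U}\mathcal{M}\mathcal{V}\Pi)^\ell\Phi,\Pi\Phi\big\rangle.
\end{equation}
We expand the right-hand side using the identities
\[
(\mathcal{U}F)_x=\frac{q}{|\Omega_q|}\E_{c\in\F_q}U_cF_{T^cx},\qquad(\mathcal{V}F)_x=\frac{q}{|\Omega_q|}\E_{c\in\F_q}V_cF_{S^cx},\qquad(\mathcal{M}F)_x=f_0(x)MF_x.
\]
The values of $f_0$ are scalars, and so commute with all of the matrices. Hence the right-hand side of~\eqref{power} equals
\[
\E_{x\in X}\E_{\bc\in\F_q^{3\ell}}\theta(x,\bc)\big\langle W_{\bc}\Phi_{x(\bc)},\Pi\Phi_x\big\rangle,
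\]
where $\theta(x,\bc)=O(1)$ and $x(\bc)$ is some point in the orbit $\mathcal{O}_x$ of $x$.

The functions $\Phi_{x'}$ and $\frac12\Pi\Phi_x$ are $1$-bounded. So, for each $x\in X$, H\"older's inequality and Theorem~\ref{moment} give
\begin{align*}
\E_{\bc}\left|\big\langle W_{\bc}\Phi_{x(\bc)},\Pi\Phi_x\big\rangle\right|&\leq\Big(\sum_{x'\in\mathcal{O}_x}\E_{\bc}\left|\langle W_{\bc}\Phi_{x'},\Pi\Phi_x\rangle\right|^t\Big)^{1/t}\\
&\ll\big(q^Kq^{-(t-1)/2}\big)^{1/t}=q^{-1/4}.
\end{align*}
Combining this with~\eqref{first} and~\eqref{power}, we conclude that $|\Lambda(f_0,f_1,g)|\ll q^{-1/(8\ell)}$. Since $8\ell=8(4K+2)(4K+3)\leq400K^2$, the theorem follows.
\end{proof}

In the two remaining proofs, $P$ and $Q$ again denote the rational functions in the statement of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{groups}]
Take $X=G$, $T^ax=xu(a)$, and $S^bx=xv(b)$, so that all orbits have size at most $q^K$. Let $f$ be the indicator function of $A$, and let $\alpha:=|A|/|G|$. We bound the main term from below using an inequality of Chu~\cite{Chu11}. With the convention $0/0=0$, both $f/f^T$ and $f/f^S$ have mean at most $1$, so H\"older's inequality gives
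\[
\alpha^3\leq\big(\E_xf(x)f^T(x)f^S(x)\big)\Big(\E_x\frac{f(x)}{f^T(x)}\Big)\Big(\E_x\frac{f(x)}{f^S(x)}\Big)\leq\E_xf(x)f^T(x)f^S(x).
\]
Now apply Theorem~\ref{main} with $f_0=f_1=f_2=f$. Only $y=0$ can contribute to the first average in~\eqref{count}, which is therefore $O(1/q)$. Thus $\alpha^3\ll q^{-1/(400K^2)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pointwise}]
We may assume that $f_1$ and $f_2$ are $1$-bounded. For $q=p^{j!}$, set
\[
\Delta_q(\omega):=\E_{y\in\F_q}f_1(u(P(y))\omega)f_2(v(Q(y))\omega)-\big(\E_{a\in\F_q}f_1(u(a)\omega)\big)\big(\E_{b\in\F_q}f_2(v(b)\omega)\big).
\]
Fix $\omega$, and apply Theorem~\ref{main} on $X=\GL_n(\F_q)$, with $u$ and $v$ acting by left multiplication, to the functions $x\mapsto f_1(x\omega)$ and $x\mapsto f_2(x\omega)$. Choosing $f_0$ so that $f_0(x)\Delta_q(x\omega)=|\Delta_q(x\omega)|$ gives $\E_{x\in X}|\Delta_q(x\omega)|\ll q^{-1/(400n^4)}$. Integrating over $\omega$, we get $\|\Delta_q\|_{L^1}\ll q^{-1/(400n^4)}$. This is summable in $j$, so $\Delta_q\to0$ almost everywhere. Finally, the fields $\F_{p^{j!}}$ increase to $\overline{\F}_p$. By the reverse martingale theorem, the averages over $a$ and $b$ therefore converge almost everywhere to $\E(f_1|\mathcal{I}_u)$ and $\E(f_2|\mathcal{I}_v)$.
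\end{proof}

\end{document}
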